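\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\proof}{\noindent{\em Proof: }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex}

\begin{document}

\title{A count of $4$-cycles in a distance-regular graph\\
and the characterization of the pseudo-partition graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with diameter at least $3$.
Using the Terwilliger polynomial, Gavrilyuk and Koolen (2014) classified a
class of $Q$-polynomial graphs $\Gamma$ of type $2$, and deduced that the folded
Johnson graphs and the folded halved cubes with diameter at least $3$ are
determined by their intersection arrays.

We give an elementary proof of their theorem. One set of $4$-cycles is counted in
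two ways, and this forces the local graphs of $\Gamma$ to be strongly regular.
The count involves only $b_0,b_1,b_2,c_2$, and the $Q$-polynomial property is
never used.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a distance-regular graph with diameter $D\geq 3$.
(The terminology is explained in Section \ref{SecDef}.)
For vertices $x,y,z$, write $n(x,y,z)$ for the number of vertices adjacent to all
three of them; this is the triple intersection number $[1,1,1]$.
The local graph of $x$ is strongly regular precisely when, for distinct neighbours
$y,z$ of $x$, this number depends only on whether $y$ and $z$ are adjacent.

Gavrilyuk and Koolen \cite{GK} established this regularity for a class of
$Q$-polynomial graphs of type $2$ that contains the folded Johnson graphs and the
folded halved cubes. They expressed the triple intersection number $[2,3,3]$ through
$[1,1,1]$ and the dual eigenvalues, and so computed the Terwilliger polynomial, a
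quartic that is non-negative at the non-principal eigenvalues of the local graphs.
Its roots, found in the theory of the subconstituent algebra, give a gap in the local
spectrum, and a trace inequality then gives strong regularity. Seidel's theorem
\cite{Seidel} identifies the local graphs, and characterizations from
\cite{BB,BCN,BN} identify $\Gamma$. As far as we know, this has remained the only
proof covering all diameters $D\geq 3$; see also \cite[Section 5.3]{DKT}.

We replace the whole algebraic part of this argument by a double count.
Fix a vertex $x$, and let $S$ be the number of $4$-cycles $u,y,w,z$ in which $u,y,z$
are neighbours of $x$, while $w$ is at distance $2$ from $x$. Choosing $y,z$ first,
we obtain
\[
S=S_0-(\text{a sum of non-negative terms}),
\]
where $S_0$ depends only on the intersection numbers, and the terms all vanish only
if the local graph of $x$ is strongly regular. Choosing $u,w$ first, we obtain
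$S\geq S_0$.

This count is carried out in Section \ref{SecCount}.
In Section \ref{SecCover} we show that $\Gamma$ is covered by a Johnson graph or a
halved cube. In Section \ref{SecType2} we review the earlier results and deduce the
main theorem of \cite{GK} in its full generality (Theorems \ref{Main} and
\ref{MainFolded}). Apart from textbook facts, the only result we quote is Seidel's
theorem, which is used at the same point as in \cite{GK}.

The plan of proving strong regularity and then applying Seidel's theorem is taken
from \cite{GK}. Section \ref{SecCover} follows a standard method, and is included so
that no characterization by local structure has to be quoted. The new ingredient is
the proof of Theorem \ref{LocalSRG}. We do not rederive the Terwilliger polynomial
itself, which has other applications; see, for example, \cite{GV}.

\section{Definitions and preliminaries}\label{SecDef}

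Graphs are finite and have no loops or multiple edges, and a set of vertices is
identified with the subgraph it induces. Let $\Gamma$ be a connected graph with
distance function $d$ and diameter $D$. We write $x\sim y$ for adjacency,
$\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and
$\Gamma(x)=\Gamma_1(x)$ for the {\it local graph} of $x$. Put
$x^{\perp}=\{x\}\cup\Gamma(x)$. If $d(x,y)=2$, then $\mu(x,y)=\Gamma(x)\cap\Gamma(y)$
is called a {\it $\mu$-graph}. We say that $\Gamma$ is {\it locally} $L$ if all its
local graphs are isomorphic to $L$.

The graph $\Gamma$ is {\it distance-regular} if, whenever $d(x,y)=i$, the numbers
$c_i,a_i,b_i$ of neighbours of $y$ at distance $i-1,i,i+1$ from $x$ depend only on
$i$. These numbers make up its {\it intersection array}. With $k=b_0$, we have
$c_i+a_i+b_i=k$ and $|\Gamma_2(x)|=kb_1/c_2$.

A distance-regular graph with diameter $2$ is {\it strongly regular}, with parameters
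$(v,k,\lambda,\mu)$, where $v$ is the number of vertices, $\lambda=a_1$ and
$\mu=c_2$. Its eigenvalues other than $k$ are the two roots of
$\eta^2-(\lambda-\mu)\eta-(k-\mu)$. The {\it $m\times m$-grid} and the
{\it triangular graph} $T(m)$ are the line graphs of $K_{m,m}$ and $K_m$.

\begin{theo}[Seidel \cite{Seidel}; see also {\cite[Section 3.12]{BCN}}]\label{Seidel}
Suppose that a strongly regular graph with parameters $(v,k,\lambda,\mu)$ has smallest
eigenvalue $-2$. Then it is
\begin{itemize}
\item[(1)] an $m\times m$-grid, with $(k,\mu)=(2m-2,2)$; or
\item[(2)] a triangular graph $T(m)$, with $(k,\mu)=(2m-4,4)$; or
\item[(3)] a complete multipartite graph $K_{m\times 2}$, the Clebsch graph or the
Schl\"afli graph, with $k/\mu=1$, $5/3$ or $2$, respectively; or
\item[(4)] the Petersen graph, the Shrikhande graph or one of the three Chang graphs,
with $k/\mu=3$.
\end{itemize}
\end{theo}

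The {\it Johnson graph} $J(2t,t)$ is the graph on the $t$-subsets of a $2t$-set, and
the {\it halved cube} $\frac12H(2t,2)$ is the graph on the even subsets of a $2t$-set.
In both, two subsets are adjacent if their symmetric difference has size $2$.
For the halved cube we allow $2t$ to be odd. Let $t>3$, and put
\[
X(t,2)=J(2t,t),\qquad X(t,4)=\tfrac12H(2t,2).
\]
The graph $X(t,\gamma)$ is distance-regular with diameter $\lfloor t\rfloor$ and
intersection numbers
\begin{equation}\label{array}
b_i=(t-i)\Big(1+\frac{\gamma}{2}(t-i-1)\Big),\qquad
c_i=i\Big(1+\frac{\gamma}{2}(i-1)\Big).
\end{equation}
It is locally $L(t,\gamma)$, where $L(t,2)$ is the $t\times t$-grid and
$L(t,4)=T(2t)$.

If $t$ is an integer, each vertex of $X(t,\gamma)$ has a unique {\it antipode} at
distance $t$, namely its complement. Identifying every vertex with its antipode gives
the {\it folded Johnson graph} ($\gamma=2$) or the {\it folded halved cube}
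($\gamma=4$). The folded graph is distance-regular with diameter
$D=\lfloor t/2\rfloor$, and its intersection array is
\begin{equation}\label{folded}
\begin{array}{l}
b_0,\ldots,b_{D-1},\ c_1,\ldots,c_D\ \text{ as in (\ref{array})},\\
\text{except that $c_D$ is doubled if $t=2D$}.
\end{array}
\end{equation}
These facts can be found in \cite[Sections 9.1 and 9.2]{BCN}.

\section{Triple intersection numbers $[1,1,1]$}\label{SecCount}

In this section and the next, $\Gamma$ is a distance-regular graph with diameter
$D\geq 3$ such that $\gamma:=c_2-2\geq 1$ and $b_0,b_1,b_2$ are given by
(\ref{array}) for some real number $t$. Then $a_1=\gamma(t-1)$. Setting
$\lambda:=\gamma t/2-2$, we find by substitution that
\begin{equation}\label{identities}
a_2=2(a_1-\gamma),\qquad a_1+\gamma=2\lambda+4,\qquad
a_1(a_1-1-\lambda)=\gamma b_1.
\end{equation}

The first identity says that $c_2-b_2=c_1-b_1+a_1+2$, which is a case of equality in
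Terwilliger's inequality for graphs with a quadrangle; see \cite{Terw85} and
\cite[Section 5.2]{BCN}. The next lemma is an instance of the argument behind that
inequality.

\begin{lemma}\label{TwoValues}
If $d(y,z)=2$ and $x\in\mu(y,z)$, then $n(x,y,z)\in\{\gamma,\gamma+1\}$.
\end{lemma}
\proof The number $n=n(x,y,z)$ is the valency of $x$ in $\mu(y,z)$, a graph on
$\gamma+2$ vertices. If $n\neq\gamma+1$, then $n\leq\gamma$, and some $w\in\mu(y,z)$
is at distance $2$ from $x$. The $2a_1+2-n$ neighbours of $x$ in
$y^{\perp}\cup z^{\perp}$ are all within distance $2$ of $w$. Hence
\[
2a_1+2-n\leq c_2+a_2=2a_1+2-\gamma,
\]
and so $n=\gamma$.\wbull

\begin{theo}\label{LocalSRG}
Every local graph of $\Gamma$ is strongly regular with parameters
$(k,a_1,\lambda,\gamma)$.
\end{theo}
\proof Fix a vertex $x$. The graph $\Delta=\Gamma(x)$ has $k$ vertices and valency
$a_1$. Let ${\cal A}$ and ${\cal N}$ be the sets of ordered pairs $(y,z)$ of distinct
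vertices of $\Delta$ that are adjacent and non-adjacent, respectively. Thus
$|{\cal A}|=ka_1$ and $|{\cal N}|=kb_1$. In sums over these sets, $n$ stands for
$n(x,y,z)$.

Let $\varepsilon\geq 0$ be the number of pairs in ${\cal N}$ with $n=\gamma+1$.
By Lemma \ref{TwoValues}, all other pairs in ${\cal N}$ have $n=\gamma$.
Counting paths of length $2$ in $\Delta$ gives
$\sum_{\cal A}n+\sum_{\cal N}n=ka_1(a_1-1)$. Therefore, by (\ref{identities}),
\begin{equation}\label{mean}
\sum_{\cal A}(n-\lambda)=ka_1(a_1-1-\lambda)-(\gamma kb_1+\varepsilon)=-\varepsilon.
\end{equation}

Let $S$ be the number of tuples $(u,y,w,z)$ with $u,y,z\in\Delta$, $y\neq z$ and
$w\in\Gamma_2(x)$, such that each of $u,w$ is adjacent to each of $y,z$.

\medskip
{\it First count.} Given $(y,z)$, there are $n$ choices for $u$. The choices for $w$
are the common neighbours of $y$ and $z$ outside $x^{\perp}$. Hence
\[
S=\sum_{\cal A}n(a_1-1-n)+\sum_{\cal N}n(\gamma+1-n).
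\]
The second sum equals $\gamma(kb_1-\varepsilon)$. Since $a_1-1-2\lambda=3-\gamma$,
the terms of the first sum are
\[
n(a_1-1-n)=\lambda(a_1-1-\lambda)+(3-\gamma)(n-\lambda)-(n-\lambda)^2.
\]
Using (\ref{identities}) and (\ref{mean}), we obtain
\begin{equation}\label{upper}
S=\gamma(\lambda+1)kb_1-3\varepsilon-\sum_{\cal A}(n-\lambda)^2.
\end{equation}

{\it Second count.} Fix $w\in\Gamma_2(x)$, and put $m_u=n(x,u,w)$ for $u\in\Delta$.
Given $u$, there are $m_u(m_u-1)$ choices for $(y,z)$. Each vertex of $\mu(x,w)$ has
$a_1$ neighbours in $\Delta$, so $\sum_u m_u=c_2a_1$. Further,
\[
m_u(c_2-m_u)\leq\left\{\begin{array}{ll}
2\gamma & \text{for the $c_2$ vertices $u$ with $d(u,w)=1$},\\
c_2^2/4 & \text{for the $a_2$ vertices $u$ with $d(u,w)=2$},\\
0 & \text{for the vertices $u$ with $d(u,w)=3$}.
\end{array}\right.
\]
Indeed, in the first case Lemma \ref{TwoValues} shows that the product is $2\gamma$
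or $\gamma+1$, and $\gamma\geq 1$. The second bound holds for any real $m_u$, and in
the third case $m_u=0$. Thus, by (\ref{identities}),
\begin{align*}
\sum_u m_u(m_u-1)&=(c_2-1)c_2a_1-\sum_u m_u(c_2-m_u)\\
&\geq c_2\Big((\gamma+1)a_1-2\gamma-\frac{(a_1-\gamma)(\gamma+2)}{2}\Big)\\
&=c_2\gamma\,\frac{a_1+\gamma-2}{2}=c_2\gamma(\lambda+1).
\end{align*}
Summing over the $kb_1/c_2$ vertices $w$ gives
\begin{equation}\label{lower}
S\geq\gamma(\lambda+1)kb_1.
\end{equation}

Comparing (\ref{upper}) with (\ref{lower}), we see that $\varepsilon=0$ and that
$n=\lambda$ on ${\cal A}$. The theorem follows.\wbull

\begin{coro}\label{LocalGraph}
Suppose that $t>3$ and $t\neq 4$. Then either $\gamma=2$ and $t$ is an integer, or
$\gamma=4$ and $2t$ is an integer. Moreover, $\Gamma$ is locally $L(t,\gamma)$.
\end{coro}
\proof By Theorem \ref{LocalSRG} and (\ref{identities}), the eigenvalues of a local
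graph other than $a_1$ are $(a_1-\gamma)/2>0$ and $-2$. The ratio $a_1/\gamma=t-1$
is greater than $2$ and different from $3$. So in Theorem \ref{Seidel} only case (1)
with $m=t$ and case (2) with $m=2t$ remain.\wbull

\section{The covering graph}\label{SecCover}

Assume in addition that $t>3$ and $t\neq 4$, and write $X=X(t,\gamma)$ and
$L=L(t,\gamma)$. We construct a covering of $\Gamma$ by $X$, by extending an
isomorphism of neighbourhoods from vertex to vertex. Covering theorems of this kind
are well known; see \cite{BB} for locally grid graphs, and \cite[Section 4.3]{BCN}
and \cite{Fawcett} for locally triangular graphs.

Both $X$ and $\Gamma$ are locally $L$ and have $c_2=\gamma+2$. So their $\mu$-graphs
have $\gamma+2$ vertices and valency $\gamma$. In other words, each vertex of a
$\mu$-graph is non-adjacent to exactly one other vertex of it, which we call its
{\it mate}.

We need two properties of $L$. Let $v,v'$ be vertices of $L$.
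\begin{itemize}
\item[(L1)] A vertex of $L$ outside $v^{\perp}$ is determined by the set of its
$\gamma$ common neighbours with $v$.
\item[(L2)] Every isomorphism $L(v)\to L(v')$ extends uniquely to an automorphism of
$L$ taking $v$ to $v'$.
\end{itemize}
For (L1), regard $L$ as a line graph: the edges meeting two disjoint edges cover
exactly the four ends of these edges. For (L2), $L$ is vertex-transitive, and $L(v)$
is either $2K_{t-1}$ or the $2\times(2t-2)$-grid. Its automorphism group is
$S_{t-1}\wr S_2$ or $S_2\times S_{2t-2}$, respectively, and all of this group is
induced by the stabilizer of $v$. Uniqueness follows from (L1).

A {\it chart} at a vertex $p$ of $X$ is an isomorphism $\varphi$ from $p^{\perp}$
onto the subgraph $\varphi(p)^{\perp}$ of $\Gamma$. Charts at adjacent vertices $p,q$
are {\it compatible} if they agree on $p^{\perp}\cap q^{\perp}$.

\begin{lemma}\label{Charts}
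Let $\varphi$ be a chart at $p$.

\quad $(1)$ For each $q\sim p$ there is a unique chart $\varphi_q$ at $q$ compatible
with $\varphi$.

\quad $(2)$ If $p,q,r$ are mutually adjacent, then $\varphi_q$ and $\varphi_r$ are
compatible.
\end{lemma}
\proof Put $x=\varphi(p)$ and $y=\varphi(q)$.

$(1)$ The chart $\varphi$ maps the neighbourhood of $p$ in $X(q)$ isomorphically onto
the neighbourhood of $x$ in $\Gamma(y)$. Apply (L2).

$(2)$ Let $s\in q^{\perp}\cap r^{\perp}$. If $s\in p^{\perp}$, both charts send $s$
to $\varphi(s)$. Suppose that $d(p,s)=2$, and put $z=\varphi_q(s)$, so that
$d(x,z)=2$. Let $q'$ be the mate of $q$ in $\mu(p,s)$, let $y'$ be the mate of $y$ in
$\mu(x,z)$, and let $N$ be the set of the $\gamma$ common neighbours of $p,q,s$.
The set of common neighbours of $x,y,z$ is $\varphi_q(N)=\varphi(N)$. Hence
\[
\mu(p,s)=\{q,q'\}\cup N,\qquad \mu(x,z)=\{y,y'\}\cup\varphi(N).
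\]
In $\Gamma(x)$, both $y'$ and $\varphi(q')$ lie outside $y^{\perp}$ and are adjacent
to all of $\varphi(N)$. By (L1) they coincide, and so $\mu(x,z)=\varphi(\mu(p,s))$.

The same argument with $r$ in place of $q$ shows that $z'=\varphi_r(s)$ is at distance
$2$ from $x$, with $\mu(x,z')=\varphi(\mu(p,s))$. So $z$ and $z'$ are both mates of
$x$ in $\mu(y,y')$, and $z=z'$.\wbull

\begin{theo}\label{Cover}
There is a map $\pi:X\to\Gamma$ whose restriction to each $p^{\perp}$ is a chart
at $p$.
\end{theo}
\proof Fix a vertex $o$ of $X$, and let $i\geq 1$. From the description of $X$ by
subsets we see the following.
\begin{itemize}
\item[(a)] The neighbours in $X_{i-1}(o)$ of a vertex of $X_i(o)$ induce a connected
graph, namely the $i\times i$-grid or $T(2i)$.
\item[(b)] Two adjacent vertices of $X_i(o)$ have a common neighbour in $X_{i-1}(o)$.
\end{itemize}
Choose any chart at $o$. Suppose that charts have been assigned to all vertices within
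distance $i-1$ of $o$, so that charts at adjacent vertices are compatible. For
$q\in X_i(o)$, choose a neighbour $p\in X_{i-1}(o)$, and assign to $q$ the chart
compatible with the one at $p$. By Lemma \ref{Charts}, adjacent choices of $p$ give the
same chart, so by (a) all choices do. By (b) and Lemma \ref{Charts}(2), the charts at
adjacent vertices of $X_i(o)$ are compatible.

By induction, every vertex $p$ receives a chart. Let $\pi(p)$ be the image of $p$
under its own chart. By compatibility, $\pi$ agrees with that chart on
$p^{\perp}$.\wbull
\medskip

The map $\pi$ does not increase distances, and every walk in $\Gamma$ starting at
$\pi(p)$ lifts to a walk in $X$ starting at $p$. In particular, $\pi$ is onto both on
vertices and on edges. Thus $\Gamma$ is obtained from $X$ by identifying the vertices
in each fibre of $\pi$.

\begin{lemma}\label{Distances}
Suppose that $b_0,\ldots,b_{D-1}$ are the same for $\Gamma$ and $X$.
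If $d(p,q)\leq D$, then $d(\pi(p),\pi(q))=d(p,q)$.
\end{lemma}
\proof We use induction on the distance. Suppose that
$d(p,q)=d(\pi(p),\pi(q))=i<D$. Each of the $b_i$ neighbours of $\pi(q)$ in
$\Gamma_{i+1}(\pi(p))$ is the image of a neighbour of $q$, which must lie in
$X_{i+1}(p)$. As $q$ has exactly $b_i$ neighbours there, all of them are mapped into
$\Gamma_{i+1}(\pi(p))$.\wbull

\section{Pseudo-partition graphs and graphs of type 2}\label{SecType2}

A $Q$-polynomial distance-regular graph {\it of type} $2$ with diameter $D\geq 3$ has
intersection numbers
\begin{align}
c_i&=\frac{hi(i-t+x)(i-t+y)(i-t+D)}{(2i-t)(2i-t-1)} && (1\leq i\leq D-1),\label{ci}\\
c_D&=\frac{hD(D-t+x)(D-t+y)}{2D-t-1},\label{cD}\\
b_i&=\frac{h(i-t)(i-x)(i-y)(i-D)}{(2i-t)(2i-t+1)} && (0\leq i\leq D-1),\label{bi}
\end{align}
for some $h,x,y,t\in{\mathbb C}$ with $t\notin\{1,2,\ldots,2D-1\}$; see
\cite{Terw86} and \cite[Section 5]{GK}. The definition also prescribes the eigenvalues
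and the dual parameters, but we shall not need them.

For $D\geq 14$, Terwilliger \cite{Terw86} reduced the graphs of type $2$ to the
intersection arrays of the folded Johnson graphs, the folded halved cubes and
$\frac12H(2D+1,2)$. The last of these graphs was characterized by Neumaier \cite{Neu}.
Uniqueness of the folded graphs was proved by Bussemaker and Neumaier \cite{BN} for
$D\geq 154$, and then by Metsch \cite{M1,M2,M3} for $D\geq 3$ in the Johnson case and
for $D\geq 5$ in the halved cube case. Three arrays were left, and Gavrilyuk and Koolen
settled them by the following two theorems. (Our $\gamma$ is their $\gamma_2$.)

\begin{theo}[{\cite[Theorem 5.5]{GK}}]\label{Main}
Let $\Gamma$ be a graph of type $2$ with diameter $D\geq 3$, and put $\gamma=c_2-2$.
Suppose that $x,y,D$ are, in some order, the numbers $\frac{t-1}{2}$, $\frac t2$,
$t-1+\frac{2}{\gamma}$.
\begin{itemize}
\item[(i)] If $t\in\{2D,2D+1\}$, then either $\gamma=2$ and $\Gamma$ is the folded
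graph of $J(2t,t)$, or $\gamma=4$ and $\Gamma$ is the folded graph of
$\frac12H(2t,2)$.
\item[(ii)] If $t=D+1-\frac{2}{\gamma}$, then $\gamma=4$ and $\Gamma$ is
$\frac12H(2D+1,2)$.
\end{itemize}
\end{theo}

\begin{theo}[{\cite[Theorem 5.4]{GK}}]\label{MainFolded}
A distance-regular graph with the intersection array of a folded Johnson graph or a
folded halved cube of diameter at least $3$ is isomorphic to that graph.
\end{theo}

We first put the intersection numbers into the form used in the previous sections.

\begin{lemma}\label{Parameters}
Under the hypothesis of Theorem \ref{Main}, $\Gamma$ has intersection array
(\ref{folded}), and $\gamma\geq 1$.
\end{lemma}
\proof The expressions (\ref{ci}) and (\ref{bi}) are symmetric in $x,y,D$.
After substitution the denominators cancel, leaving
\[
c_i=\frac h4\,i\Big(i-1+\frac2\gamma\Big),\qquad
b_i=\frac h4\,(t-i)\Big(t-i-1+\frac2\gamma\Big).
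\]
If $t\neq 2D$, then (\ref{cD}) is the expression (\ref{ci}) at $i=D$. If $t=2D$, then
$x,y$ are $D-\frac12$ and $2D-1+\frac2\gamma$, so (\ref{cD}) gives
$c_D=\frac h2D(D-1+\frac2\gamma)$. Now $c_1=1$ yields $h=2\gamma$, and hence
(\ref{folded}). Finally, $\gamma$ is a non-zero integer, and $c_3$ is a positive
multiple of $1+\gamma$. Therefore $\gamma\geq 1$.\wbull

\begin{lemma}\label{FoldedCase}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq 3$ and intersection array
(\ref{folded}), where $\gamma\geq 1$ and $t\in\{2D,2D+1\}$. Then $\gamma\in\{2,4\}$,
and $\Gamma$ is the folded graph of $X(t,\gamma)$.
\end{lemma}
\proof As $t\geq 6$, Corollary \ref{LocalGraph} gives $\gamma\in\{2,4\}$, and Theorem
\ref{Cover} gives $\pi:X\to\Gamma$. We show that the fibres of $\pi$ are the antipodal
pairs.

Suppose that $\pi(p)=\pi(p')$ and $m=d(p,p')>0$. If $m<2D$, take the vertex $q$ on a
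shortest path from $p$ to $p'$ with $d(p,q)=\lfloor m/2\rfloor+1$. Then
$d(p',q)<d(p,q)\leq D$, contrary to Lemma \ref{Distances}.

If $m=2D$ and $t=2D+1$, then $c_D$ is the same for $X$ and $\Gamma$. The midpoint $q$
of a shortest path from $p$ to $p'$ has $c_D$ neighbours in $X_{D-1}(p)$ and another
$c_D$ in $X_{D-1}(p')$. By Lemma \ref{Distances}, the vertex
$\pi(q)\in\Gamma_D(\pi(p))$ then has $2c_D$ neighbours in $\Gamma_{D-1}(\pi(p))$,
which is impossible. Thus $m=t$, that is, $p'$ is the antipode $\bar p$ of $p$.

Conversely, lift a shortest path from $\pi(\bar p)$ to $\pi(p)$, starting at $\bar p$.
The lift ends in the fibre of $p$. It has length at most $D<t$, so it does not end at
$p$. Hence it ends at $\bar p$, and $\pi(\bar p)=\pi(p)$.\wbull

\begin{lemma}\label{HalvedCase}
Under the hypothesis of Theorem \ref{Main}, if $t=D+1-\frac2\gamma$, then $\gamma=4$
and $\Gamma$ is $\frac12H(2D+1,2)$.
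\end{lemma}
\proof We use Lemma \ref{Parameters}. The values $\gamma=1,2$ would give the excluded
values $t=D-1,D$. So $\gamma\geq 3$ and $D<t<D+1$. Corollary \ref{LocalGraph} now gives
$\gamma=4$, and so $2t=2D+1$. The graph $X=\frac12H(2D+1,2)$ has diameter $D$.
By Lemma \ref{Distances}, the map $\pi$ of Theorem \ref{Cover} is injective, and hence
is an isomorphism.\wbull
\medskip

Lemmas \ref{Parameters}--\ref{HalvedCase} prove Theorem \ref{Main}, and Theorem
\ref{MainFolded} is Lemma \ref{FoldedCase} with $\gamma\in\{2,4\}$.

\begin{remark}
The arrays (\ref{folded}) with $t\in\{2D,2D+1\}$ are those of the pseudo-partition
graphs with parameter $\alpha=\gamma/2$. So Lemma \ref{FoldedCase} also recovers the
result of Bussemaker and Neumaier \cite[Theorem 3.3]{BN} that, for $D\geq 3$, a
positive $\alpha$ must be $1$ or $2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Blokhuis, A.E. Brouwer, Locally $4$-by-$4$ grid graphs,
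{\it J. Graph Theory} 13 (1989), 229--244.

\bibitem{BCN} A.E. Brouwer, A.M. Cohen, A. Neumaier, {\it Distance-Regular Graphs},
Springer, 1989.

\bibitem{BN} F.C. Bussemaker, A. Neumaier, Exceptional graphs with smallest eigenvalue
$-2$ and related problems, {\it Math. Comp.} 59 (1992), 583--608.

\bibitem{DKT} E.R. van Dam, J.H. Koolen, H. Tanaka, Distance-regular graphs,
{\it Electron. J. Combin.}, Dynamic Survey DS22 (2016); arXiv:1410.6294.

\bibitem{Fawcett} J.B. Fawcett, Locally triangular graphs and normal quotients of the
$n$-cube, arXiv:1507.01503.

\bibitem{GK} A.L. Gavrilyuk, J.H. Koolen, The Terwilliger polynomial of a
$Q$-polynomial distance-regular graph and its application to the pseudo-partition
graphs, arXiv:1403.4027. (Statement numbers refer to the version of March 2014.)

\bibitem{GV} A.L. Gavrilyuk, J. Vidali, On local spectra of classical distance-regular
graphs with $b=2$, arXiv:2611.02986.

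\bibitem{M1} K. Metsch, On the characterization of the folded Johnson graphs and the
folded halved cubes by their intersection arrays,
{\it European J. Combin.} 18 (1997), 65--74.

\bibitem{M2} K. Metsch, Characterization of the folded Johnson graphs of small diameter
by their intersection arrays, {\it European J. Combin.} 18 (1997), 901--913.

\bibitem{M3} K. Metsch, On the characterization of the folded halved cubes by their
intersection arrays, {\it Des. Codes Cryptogr.} 29 (2003), 215--225.

\bibitem{Neu} A. Neumaier, Characterization of a class of distance regular graphs,
{\it J. Reine Angew. Math.} 357 (1985), 182--192.

\bibitem{Seidel} J.J. Seidel, Strongly regular graphs with $(-1,1,0)$ adjacency matrix
having eigenvalue $3$, {\it Linear Algebra Appl.} 1 (1968), 281--298.

\bibitem{Terw85} P. Terwilliger, Distance-regular graphs with girth $3$ or $4$: I,
{\it J. Combin. Theory Ser. B} 39 (1985), 265--281.

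\bibitem{Terw86} P. Terwilliger, A class of distance-regular graphs that are
$Q$-polynomial, {\it J. Combin. Theory Ser. B} 40 (1986), 213--223.

\end{thebibliography}

\end{document}
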